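\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Characterisation of the weak log-concavity classes\\ preserved by generalised heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaintron, Conforti and Eichinger showed that a generalised heat semigroup preserves a lower bound on the weak semiconvexity profile when this bound is a subsolution of a viscous Burgers equation. We determine all the bounds that are preserved. The exact criterion is obtained by replacing the second derivative with its positive part, and it requires neither regularity of the bound nor growth conditions on the data. For every strictly asymptotically convex potential, we deduce that there is a largest invariant profile, we compute its slope at infinity, and we show that it bounds the ground state without any assumption on the Hessian. We also identify the drifts that admit invariant profiles. Sufficiency comes from a two-point maximum principle for anisotropic Hamilton--Jacobi--Bellman (HJB) equations, and necessity from the construction of extremal initial data.
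\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Given smooth functions $U,V:\R^d\to\R$, on which no growth condition is imposed, set
\[
\mathcal L\varphi:=\tfrac12\Delta\varphi-\nabla U\cdot\nabla\varphi-V\varphi,
\qquad W:=\tfrac12|\nabla U|^2-\tfrac12\Delta U+V .
\]
Conjugation by $e^U$ turns $\mathcal L$ into $\frac12\Delta-W$. The Feynman--Kac semigroup $(\mathcal S_t)$ of $\mathcal L$ therefore satisfies $U-\log\mathcal S_t\varphi=Q_t(U-\log\varphi)$, where, for a Brownian motion $B$,
\begin{equation}\label{eq:Q}
Q_tu(x):=-\log\E\exp\Big[-u(x+B_t)-\int_0^tW(x+B_s)\dd s\Big].
\end{equation}

\noindent\textbf{1. Invariant profiles.}
Brascamp and Lieb \cite{BL} proved that $Q_t$ preserves convexity when $W$ is convex. To treat non-convex potentials, Chaintron, Conforti and Eichinger \cite{CCE} use the weak semiconvexity profile $\kappa_u$ of a $C^1$ function $u$. We write
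\[
\Theta_u(x,y):=\Big\langle\nabla u(x)-\nabla u(y),\frac{x-y}{|x-y|}\Big\rangle,
\qquad k_u(r)=r\kappa_u(r):=\inf_{|x-y|=r}\Theta_u(x,y).
\]
As in \cite{CCE}, we assume that $k_W$ is finite everywhere. Their main result \cite[Theorem 1.2]{CCE} states, under growth conditions on $U$, $V$ and the initial datum, that the bound $k_u\ge f$ is preserved if $f$ is $C^2$ and
\begin{equation}\label{eq:old}
ff'-2f''\le k_W,\qquad \limsup_{r\downarrow0}f(r)\le0 .
\end{equation}
Our aim is a condition that is both necessary and sufficient.

\begin{definition}
A \emph{profile} is a function $f:(0,\infty)\to[-\infty,\infty)$, not identically $-\infty$, for which the class $\C_f:=\{u\in C^1(\R^d):k_u\ge f\}$ is non-empty. It is \emph{invariant} if $Q_tu$ is finite and belongs to $\C_f$ for all $u\in\C_f$ and $t>0$.
\end{definition}

Every $k_u$ is upper semicontinuous (u.s.c.) and superadditive: $k_u(r+s)\ge k_u(r)+k_u(s)$. Hence $\C_f=\C_{\hat f}$, where $\hat f$ is the infimum of all u.s.c.\ superadditive majorants of $f$. The function $\hat f$ is itself u.s.c.\ and superadditive.

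A function $\zeta$ \emph{touches $f$ from above} at $r_0$ if $\zeta\ge f$ near $r_0$ and $\zeta(r_0)=f(r_0)$. A u.s.c.\ function satisfies a differential inequality \emph{in the viscosity sense} if every $C^2$ function touching it from above satisfies the inequality at the point of contact.

\begin{theorem}[Characterisation]\label{thm:main}
A profile $f$ is invariant if and only if $g=\hat f$ satisfies
\begin{equation}\label{eq:new}
g\,g'-2\,(g'')^+\le k_W\qquad\text{on }(0,\infty)
\end{equation}
in the viscosity sense. Moreover, every u.s.c.\ profile satisfying \eqref{eq:new} in this sense is invariant, whether or not it is superadditive.
\end{theorem}

Since $f''\le(f'')^+$, this contains the criterion \eqref{eq:old}, and the gain can be arbitrarily large. For $W(x)=\frac\delta2x^2+\cos x$ on $\R$, every solution of \eqref{eq:old} has $f(1)\le-c\,\delta^{-1/2}$ for small $\delta>0$, and there is no solution for $\delta=0$. In contrast, one profile $f\ge-4$ is invariant for all $\delta\ge0$ (Section~\ref{ssec:ex}).

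\medskip\noindent\textbf{2. The largest invariant profile.}
A finite measurable superadditive function $k$ on $(0,\infty)$ is locally bounded, and $k(r)/r\to\sup_s k(s)/s$ as $r\to\infty$ \cite[Theorems 7.4.1 and 7.6.1]{HP}. We may thus define
\[
\alpha:=\lim_{r\to\infty}\kappa_W(r)=\sup_{r>0}\kappa_W(r)\in(-\infty,+\infty],
\qquad K(r):=\int_1^rk_W(s)\dd s .
\]
Strict asymptotic convexity of $W$ means $\alpha>0$. In that case $K$, extended by $K(0):=K(0+)\in(-\infty,+\infty]$, attains its minimum over $[0,\infty)$ at some $r_*$.

\begin{theorem}[Optimal profile]\label{thm:max}
Every invariant profile satisfies $f(r)\le\sqrt{\alpha^+}\,r$. If $\alpha>0$, there is a largest invariant profile $f_W$. It depends only on $\kappa_W$, and
\[
f_W(r)\ge f_\circ(r):=\operatorname{sgn}(r-r_*)\sqrt{2\,[K(r)-K(r_*)]},
\qquad \lim_{r\to\infty}\frac{f_W(r)}r=\sqrt\alpha .
\]
\end{theorem}

The second part of \cite[Theorem 1.2]{CCE} reaches the slope $\sqrt{\alpha-\varepsilon}$, assuming that $k_W$ is bounded below. Here both the loss and the assumption disappear. The slope $\sqrt\alpha$ is also optimal for each individual potential, and not only for quadratic ones.

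\medskip\noindent\textbf{3. Ground state.}
If $\alpha>0$, then $W\to+\infty$ at infinity. The operator $-\frac12\Delta+W$ then has a simple lowest eigenvalue with a positive eigenfunction $\psi$ \cite[Chapter XIII]{RS}, and $e^U\psi$ is the ground state of $-\mathcal L$.

\begin{corollary}[Ground state]\label{cor:gs}
If $\alpha>0$, then $k_{-\log\psi}\ge f_W$. If $\kappa_W(r)\ge\mu-L/r$ for some $\mu,L>0$, then
\[
\nabla^2(-\log\psi)\ge2\lambda(\mu,L)\,\mathrm{Id},
\]
where $\lambda(\mu,L)$ is the lowest eigenvalue of $-\frac12\partial_x^2+\frac\mu2x^2-\frac L2|x|$ on $\R$. This constant is optimal in every dimension.
\end{corollary}

The first statement removes the bound on $\nabla^2W$ from \cite[Theorem 1.3]{CCE}, as its authors expected to be possible. The second is a whole-space form of the comparison theorem of Andrews and Clutterbuck \cite[Theorem 1.5]{AC11}.

\medskip\noindent\textbf{4. Non-gradient drifts.}
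It is remarked in \cite[Section 3]{CCE} that the method used there breaks down when $-\nabla U$ is replaced by a general drift $b$. We show that the conclusion itself breaks down, except for rigid rotations.

Let $b$ be smooth, let $U$ be any smooth function, and put $\beta:=b+\nabla U$. If $\partial_t\varphi=\frac12\Delta\varphi+b\cdot\nabla\varphi-V\varphi$, then $u=U-\log\varphi$ solves
\begin{equation}\label{eq:drift}
\partial_tu=\tfrac12\Delta u-\tfrac12|\nabla u|^2+\beta\cdot\nabla u+W,
\end{equation}
where now $W:=\frac12|\nabla U|^2-\frac12\Delta U+V-\beta\cdot\nabla U$. By a solution we mean a function that is smooth for $t>0$, with $u$ and $\nabla u$ continuous up to $t=0$. We call $f$ \emph{locally invariant} if every $u_0\in\C_f$ is the initial value of a solution that stays in $\C_f$ for some positive time.

\begin{theorem}[Rigidity of the drift]\label{thm:rigid}
If some real-valued profile is locally invariant for \eqref{eq:drift}, then $b+\nabla U$ is affine. In particular, $b$ is the sum of a gradient and of a field $Jx$ with $J$ skew-symmetric.

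Conversely, let $b=-\nabla U+Jx$ with $J$ skew-symmetric, and let $k_W$ be finite. Then Theorems \ref{thm:main} and \ref{thm:max} hold for the Feynman--Kac semigroup of \eqref{eq:drift}.
\end{theorem}

For ordinary log-concavity, the necessity of an affine drift is due to Kolesnikov \cite{Kol}. Theorem~\ref{thm:rigid} extends it to every real-valued weak profile.

\medskip\noindent\textbf{Related work.}
On bounded convex domains, the sufficiency of \eqref{eq:old} goes back to Andrews and Clutterbuck \cite[Theorem 4.1]{AC11}, whose two-point maximum principle is the model for our proof of Theorem~\ref{thm:HJB}. Gong, Li and Luo \cite{GLL} gave a proof by reflection coupling, and Conforti \cite{Con} used this coupling for the heat flow on $\R^d$. Such comparisons were known to be sharp when the profile of the one-dimensional model is convex \cite[Section 1]{AC11}; see \cite{AC09} for concave moduli of continuity. Viscosity inequalities for moduli of continuity are studied in \cite{Li}.

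Gozlan and Sylvestre \cite{GS} propagate general convexity moduli through the Pr\'ekopa--Leindler inequality, which corresponds to a first-order equation \cite[Section 2.2]{CCE}. Inequality \eqref{eq:new} selects the better of these two mechanisms at each scale, and its necessity shows that nothing more can be gained. To our knowledge, \eqref{eq:new} and its necessity are new.

\medskip\noindent\textbf{Outline of the article.}
Section~\ref{sec:HJB} states two results on HJB equations, gives examples, and deduces the statements above. These two results are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} contains the comparison with \eqref{eq:old}.

Two questions remain open. We prove necessity only for stationary isotropic profiles and identity diffusion. Also, although $f_W$ is the best bound that the flow preserves, we do not claim that it is the best bound on the ground state for every $\kappa_W$.

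\section{Results for HJB equations and consequences}\label{sec:HJB}

\subsection{Sufficient and necessary conditions}

Let $a$ be a symmetric positive definite matrix and $u_0\in C^1(\R^d)$. Let $(t,x)\mapsto W_t(x)$ and its spatial gradient be continuous on $[0,T)\times\R^d$. We consider
\begin{equation}\label{eq:HJB}
\partial_tu=\tfrac12\Tr[a\nabla^2u]-\tfrac12\langle a\nabla u,\nabla u\rangle+W_t
\end{equation}
through its Feynman--Kac solution
\begin{equation}\label{eq:FK}
e^{-u_t(x)}=\E\exp\Big[-u_0(x+a^{1/2}B_t)-\int_0^tW_{t-s}(x+a^{1/2}B_s)\dd s\Big].
\end{equation}
This expectation is the increasing limit of solutions of linear Dirichlet problems on balls. If it is locally bounded on $[0,T)\times\R^d$, local parabolic estimates show that $u$ and $\nabla u$ are continuous there, and that $u$ is smooth for $t>0$ when $W$ is smooth.

For $r>0$ and $e\in\Sph$, define
\[
\Theta^a_u(y+re,y):=\langle a\nabla u(y+re)-a\nabla u(y),e\rangle,\qquad
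k^a_u(r,e):=\inf_y\Theta^a_u(y+re,y),
\]
and $\sigma_e^2:=\langle a^{-1}e,e\rangle^{-1}$. We write $\nabla_e$ for the gradient on the sphere. Test functions are $C^1$ in $t$ and $C^2$ in $(r,e)$.

\begin{theorem}[Propagation]\label{thm:HJB}
Assume that \eqref{eq:FK} is locally bounded on $[0,T)\times\R^d$. Let $f:[0,T)\times(0,\infty)\times\Sph\to[-\infty,\infty)$ be u.s.c., with $\limsup_{r\downarrow0}f_t(r,e)\le0$ locally uniformly in $(t,e)$. Suppose that, for $t>0$ and in the viscosity sense,
\begin{equation}\label{eq:sub}
\partial_tf\le2\sigma_e^2(\partial_{rr}f)^+-f\,\partial_rf-\frac{|\nabla_ef|^2}{4r}+k^a_{W_t}(r,e).
\end{equation}
If $k^a_{u_0}\ge f_0$, then $k^a_{u_t}\ge f_t$ for all $t\in[0,T)$.
\end{theorem}

Reversing time and changing variables by $x\mapsto Ax$ reduces the setting of \cite[Theorem 2.2]{CCE} to this one, with the condition at $r=0$ read locally uniformly in time. The second-order term there is $2\lambda_{\min}(a)\partial_{rr}f$. Since $\sigma_e^2\ge\lambda_{\min}(a)$, condition \eqref{eq:sub} is weaker in two respects.

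\begin{proposition}[Necessary condition]\label{pro:nec}
Let $f$ be a u.s.c.\ superadditive profile that is locally invariant for \eqref{eq:drift}. Let $\zeta\in C^2$ touch $f$ from above at $r_0$. Then, for all $y\in\R^d$, $e\in\Sph$ and $x=y+r_0e$, we have $\partial_e\beta(x)=\partial_e\beta(y)$ and, at $r_0$,
\begin{equation}\label{eq:nec}
\zeta\zeta'-2(\zeta'')^+\le\Theta_W(x,y)+\zeta'\langle\beta(x)-\beta(y),e\rangle+\zeta\langle\partial_e\beta(x),e\rangle .
\end{equation}
\end{proposition}

\subsection{Examples}\label{ssec:ex}

\textbf{A single scale.} Let $f(r_0)=0$, and $f=-\infty$ elsewhere. Theorem~\ref{thm:main} shows that the class $\{u:k_u(r_0)\ge0\}$ is preserved if and only if $k_W(r_0)\ge0$. Convexity at one scale thus propagates on its own.

More generally, let $r(t)>0$ be a $C^2$ function with $\ddot r\le k_W(r)$. Set $f_t(r(t))=\dot r(t)$, and $f_t=-\infty$ elsewhere. A test function satisfies $\partial_t\zeta+\zeta\partial_r\zeta=\ddot r$ and $\nabla_e\zeta=0$ at a contact point, so \eqref{eq:sub} holds with $a=\mathrm{Id}$. As long as \eqref{eq:FK} is locally bounded, we obtain
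\[
k_{u_0}(r(0))\ge\dot r(0)\quad\Longrightarrow\quad k_{Q_tu_0}(r(t))\ge\dot r(t).
\]

\noindent\textbf{A periodic perturbation.} Let $d=1$ and $W(x)=\frac\delta2x^2+\cos x$ with $\delta\ge0$, so that $k_W(r)=\delta r-2|\sin(r/2)|$. Let $f$ be the $2\pi$-periodic function equal to $-4\cos(r/4)$ on $(0,2\pi]$. It is u.s.c.\ and takes values in $[-4,0]$. Away from $2\pi\mathbb N$ we have $ff'=-2|\sin(r/2)|\le k_W$. On $2\pi\mathbb N$ we have $f=0\le k_W$. Hence $f$ is invariant for every $\delta\ge0$. Appendix~\ref{app} shows that the solutions of \eqref{eq:old} degenerate as $\delta\downarrow0$.

\subsection{Proof of the results in Section \ref{sec:intro}}

The classes $\C_f$ are stable under mollification and under addition of convex $C^1$ functions. We also need two elementary facts.

\begin{lemma}\label{lem:elem}
(i) The class $\C_f$ is non-empty if and only if $f(r)/r$ is bounded above on bounded intervals. It then contains a smooth function $u\ge|x|^2$.

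(ii) If $k_u(r_0)\ge cr_0$ for some $r_0>0$ and $c\in\R$, then $u(x)\ge\frac c2|x|^2-O(1+|x|)$.
\end{lemma}

\begin{proof}
(i) Necessity follows by mollifying an element of $\C_f$. Conversely, choose a smooth non-decreasing $\omega\ge2$, constant near $0$, with $\omega(r/4)\ge2f(r)/r$. Define $u$ by $u(0)=0$ and $\nabla u=\omega(|x|)x$, so that $\nabla^2u\ge\omega(|x|)\mathrm{Id}$. At least half of any segment of length $r$ lies outside the ball of radius $r/4$ about the origin. Hence $k_u(r)\ge\frac r2\omega(r/4)\ge f(r)$.

(ii) The function $p(s)=\partial_su(se)$ satisfies $p(s+r_0)\ge p(s)+cr_0$. Thus $p(s)\ge cs-O(1)$ for $s\ge0$, uniformly in $e$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma~\ref{lem:elem}(ii) to $W$ and to $u\in\C_f$. Since $\sup_{s\le t}|B_s|$ has Gaussian tails, there is $\tau>0$, depending only on $f$ and $W$, such that the expectation in \eqref{eq:Q} is locally bounded on $[0,\tau)\times\R^d$ for every $u\in\C_f$.

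Let $f$ be a u.s.c.\ profile satisfying \eqref{eq:new}, and regard it as a function of $(t,r,e)$. Any test function has $\partial_t\zeta=0$ and $\nabla_e\zeta=0$ at a contact point. So \eqref{eq:sub} holds with $a=\mathrm{Id}$, and the condition at $r=0$ follows from Lemma~\ref{lem:elem}(i). Theorem~\ref{thm:HJB} gives $Q_t\C_f\subset\C_f$ for $t<\tau$, and the semigroup property extends this to all $t$. This proves the last statement and, since $\C_f=\C_{\hat f}$, the ``if'' part.

If $f$ is invariant, then $\hat f$ is locally invariant for \eqref{eq:drift} with $\beta=0$. Taking the infimum over $y$ and $e$ in \eqref{eq:nec} gives \eqref{eq:new}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
\emph{Step 1. Upper bound.} Let $f=\hat f$ be invariant. For $R>0$, put $\alpha_R:=\sup_{r<R}\kappa_W(r)^+$, which is finite because $W$ is smooth. On $(0,R)$, the function
\[
\zeta(r):=\sqrt{\alpha_R}\,r+\frac4{R-r}
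\]
satisfies $\zeta'>0$, $\zeta''>0$ and $\zeta\zeta'-2\zeta''\ge\alpha_Rr\ge k_W$. If $f-\zeta$ were positive somewhere, it would attain a maximum $c>0$ inside $(0,R)$. Then $\zeta+c$ would touch $f$ from above and violate \eqref{eq:new}. Thus $f\le\zeta$, and $R\to\infty$ gives $f(r)\le\sqrt{\alpha^+}\,r$.

\emph{Step 2. The function $f_\circ$ is invariant when $\alpha>0$.} It is continuous. If $r_*>0$, it is non-positive near $0$. If $r_*=0$, it is $O(r)$ near $0$, because $k_W(r)\le\alpha_1r$ there. So $f_\circ$ is a profile.

Let $\zeta$ touch $f_\circ$ from above at $r_0$. By upper semicontinuity of $k_W$, the left and right difference quotients of $K$ at $r_0$ have upper limit at most $k_W(r_0)$. There are three cases.
\begin{itemize}
\item If $f_\circ(r_0)>0$, then $\zeta^2/2-K$ has a local minimum at $r_0$. Left difference quotients give $\zeta\zeta'(r_0)\le k_W(r_0)$.
\item If $f_\circ(r_0)<0$, then $\zeta^2/2-K$ has a local maximum at $r_0$. Right difference quotients give the same inequality.
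\item If $f_\circ(r_0)=0$, then $r_0$ minimises $K$, so that $k_W(r_0)\ge0=\zeta\zeta'(r_0)$.
\end{itemize}
Hence \eqref{eq:new} holds, and Theorem~\ref{thm:main} applies.

\emph{Step 3. Maximality.} Let $f_W$ be the supremum of all invariant profiles. By Step 1, it is bounded above on bounded intervals. For $r\le1$, $n=\lceil1/r\rceil$ and $f$ invariant, Step 1 with $R=3$ also gives
\[
f(r)\le\hat f(nr)/n\le(2\sqrt{\alpha_3}+4)\,r .
\]
So $f_W$ is a profile by Lemma~\ref{lem:elem}(i). It is invariant because $\C_{f_W}$ is an intersection of preserved classes, and Theorem~\ref{thm:main} shows that it depends only on $k_W$. Finally, $2K(r)/r^2\to\alpha$, so the bounds $f_\circ\le f_W\le\sqrt\alpha\,r$ give the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gs}]
Lemma~\ref{lem:elem}(ii) shows that $W\to+\infty$. Let $\lambda_0$ be the eigenvalue of $\psi$, and take $u\in\C_{f_W}$ with $u\ge|x|^2$. As $t\to\infty$, the function $e^{\lambda_0t}e^{-Q_tu}$ converges to a positive multiple of $\psi$ in $L^2$, hence in $C^1_{\rm loc}$ by parabolic estimates. Since $Q_tu\in\C_{f_W}$, we get $k_{-\log\psi}\ge f_W$.

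For the second claim, let $w(x)=\frac\mu2x^2-\frac L2|x|$, and let $e^{-h}$ be the ground state of $-\frac12\partial_x^2+w$. The function $h$ is even, $C^2$ on $\R$ and smooth on $(0,\infty)$, and it solves $\frac12h''-\frac12h'^2+w=\lambda(\mu,L)$. Therefore $f(r):=2h'(r/2)$ satisfies
\[
ff'-2f''=\mu r-L\le k_W,\qquad f(0)=0,\qquad f'(0)=2\lambda(\mu,L).
\]
Thus $f\le f_W\le k_{-\log\psi}$. We divide by $r$ and let $r\downarrow0$.

For optimality, take $W=\frac\mu2|x|^2-\frac L2\sqrt{x_1^2+\varepsilon^2}$, which satisfies $\kappa_W\ge\mu-L/r$. Its ground state is a product of even functions. The one-dimensional equation in $x_1$ gives $\partial_{11}(-\log\psi)(0)=2\lambda(\mu,L)+O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $f$ be real-valued and locally invariant. For any $r_1>0$, the maximisers of $\hat f(r)-n(r-r_1)^2$ over $[r_1/2,2r_1]$ tend to $r_1$ as $n\to\infty$. So $\hat f$ can be touched from above on a dense set. By Proposition~\ref{pro:nec} and continuity, $\partial_e\beta(y+re)=\partial_e\beta(y)$ for all $y$, $r$ and $e$. Hence $\beta$ is affine. Its constant part and its symmetric linear part are gradients.

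Now let $\beta=Jx$. The semigroup is \eqref{eq:Q} with $x+B$ replaced by the solution of $\mathrm dX_s=JX_s\dd s+\mathrm dB_s$, $X_0=x$. By rotation invariance of Brownian motion, $(Q_tu)\circ e^{-tJ}$ is given by \eqref{eq:FK} with $a=\mathrm{Id}$ and $W_t=W\circ e^{-tJ}$. Rotations leave the isotropic profiles $k_u$ and $k_W$ unchanged, so the proof of sufficiency applies. The last two terms of \eqref{eq:nec} vanish because $\langle Je,e\rangle=0$, so the proof of necessity applies too. Theorem~\ref{thm:max} was deduced from Theorem~\ref{thm:main} alone.
\end{proof}

\subsection{Coupling interpretation and proof strategy}

This paragraph is not used in the proofs. Couple two optimally controlled diffusions as in \cite{Con,CCE}. Under reflection, their distance is driven by twice a Brownian motion, which produces the term $2f''$. Under synchronous coupling, it carries no noise. Choosing the better option at each distance produces $2(f'')^+$. Mixtures of these two couplings are a standard tool for contraction estimates, see for instance \cite{EGZ}.

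We implement this choice analytically, which allows for irregular profiles. Growth conditions are avoided by adding a large convex barrier to the data. For necessity, we build an initial datum that saturates the bound to second order at a prescribed pair of points.

\section{Proof of the results on HJB equations}\label{sec:proofs}

After a rotation, we may assume that $a=\operatorname{diag}(a_1,\dots,a_d)$. Put $N(x):=\frac12\langle a^{-1}x,x\rangle$ and $I_\rho:=[-\rho,\rho]^d$. For $\rho\ge1$, let $D$ be the diameter of $I_{\rho+3}$, and fix a smooth cut-off $\chi$ equal to $1$ on $I_{\rho+2}$ and supported in $I_{\rho+3}$.

\begin{lemma}[Barrier]\label{lem:bar}
There is a smooth function $\Psi\ge0$, vanishing exactly on $I_\rho$, with the following properties.
\begin{enumerate}
\item[(i)] $\Theta^a_\Psi\ge0$, and all derivatives of $\Psi-N$ of positive order are bounded.
\item[(ii)] Let $A>0$, and let $w$ be supported in $I_{\rho+3}$ with Lipschitz gradient. If $M$ is large in terms of $A$ and this Lipschitz constant, then
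\[
\Theta^a_{w+M\Psi}(x,y)\ge A\min(|x-y|,1)\qquad\text{unless }x,y\in I_{\rho+2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta:\R\to[0,1]$ be smooth, zero exactly on $[-\rho,\rho]$, and equal to $1$ outside $(-\rho-1,\rho+1)$. Define $h$ by $h''=\vartheta$ and $h(0)=h'(0)=0$. Let $\eta\ge0$ be smooth and compactly supported, with $\eta''=1$ on $[-\rho-1,\rho+1]$. Set
\[
\omega(x):=\sum_i\vartheta(x_i)^3,\qquad
\Psi(x):=\sum_i\frac{h(x_i)}{a_i}+\delta\,\omega(x)\sum_j\frac{\eta(x_j)}{a_j}.
\]
The claims on the zero set of $\Psi$ and on the derivatives of $\Psi-N$ are immediate.

For a unit vector $e$, let $s^2:=\sum_i\vartheta(x_i)e_i^2$. With constants $C$ independent of $\delta$, we have $\eta''\ge1-C\vartheta$ and $|(\vartheta^3)''|\le C\vartheta$. The Cauchy--Schwarz inequality gives $\sum_i|e_i\partial_i\omega|\le Cs\sqrt\omega$. Hence, for small $\delta$,
\[
\langle a\nabla^2\Psi\,e,e\rangle\ge s^2+\delta\big(\omega-Cs^2-Cs\sqrt\omega\big)\ge\tfrac\delta2\,\omega .
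\]
This proves (i).

Outside $I_{\rho+1}$ we have $\omega\ge1$. If $x$ or $y$ is outside $I_{\rho+2}$, a portion of $[x,y]$ of length $\min(|x-y|,1)$ lies outside $I_{\rho+1}$. So $\Theta_\Psi^a(x,y)\ge\frac\delta2\min(|x-y|,1)$. On the other hand, $|\Theta^a_w(x,y)|\le\operatorname{Lip}(a\nabla w)\min(|x-y|,D)$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HJB}]
Fix $T'<T$ and $\rho\ge1$. Mollification in space does not decrease $k^a_{u_0}$ or $k^a_{W_t}$. In Steps 1--3 we work with mollified data, which we still denote by $u_0$ and $W_t$. The term $k^a_{W_t}$ always refers to the original potential.

\medskip\emph{Step 1. A confined problem.} Let $u^M$ be given by \eqref{eq:FK} for the data
\[
u_0^M:=\chi u_0+M\Psi,\qquad W_t^M:=\chi W_t+M^2\Psi,
\]
and write $u^M_t=MN+\frac{Md}2t+w_t$. By Girsanov's theorem, $e^{-w_t(x)}=\E\,e^{-\Xi}$, where
\[
\Xi=(u_0^M-MN)(X_t)+\int_0^t(W^M_{t-s}-M^2N)(X_s)\dd s
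\]
and $X_s=e^{-Ms}x+\int_0^se^{-M(s-s')}a^{1/2}\dd B_{s'}$.

All $x$-derivatives of $\Xi$ of positive order are bounded by deterministic constants. Differentiating under the expectation, the same holds for $w$ on $[0,T']\times\R^d$. These derivatives are continuous, and they are $C^1$ in time by \eqref{eq:HJB}.

Put $\Gamma:=1+\|\nabla(\Psi-N)\|_\infty$. For large $M$,
\[
|\nabla w_t|\le\sup|\nabla_x\Xi|\le M\Gamma e^{-Mt}+M^2\Gamma\int_0^te^{-Ms}\dd s=M\Gamma .
\]
Therefore $k^a_{u^M_t}(r,e)\ge M(r-2\|a\|\Gamma)$. Set $R:=D+2\|a\|\Gamma+1$, which does not depend on $M$. For all large $M$, $t\le T'$ and $r\le R$, we claim that
\begin{equation}\label{eq:approx}
k^a_{u_t^M}(R,e)\ge f_t(R,e),\qquad k^a_{u_0^M}(r,e)\ge f_0(r,e),\qquad k^a_{W_t^M}(r,e)\ge k^a_{W_t}(r,e).
\end{equation}
The first inequality holds because its left side is at least $M$. For the second, pairs of points in $I_{\rho+2}$ are covered by Lemma~\ref{lem:bar}(i). The remaining pairs are covered by Lemma~\ref{lem:bar}(ii), with $A$ so large that $f_0(r,e)\le\Theta^a_{u_0}(re,0)\le A\min(r,1)$ for $r\le R$. The third inequality is proved in the same way.

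\medskip\emph{Step 2. The two-point function.} Let $v:=a\nabla u^M$ and
\[
\theta(t,m,r,e):=\langle v_t(x)-v_t(y),e\rangle,\qquad x=m+\tfrac r2e,\quad y=m-\tfrac r2e .
\]
For fixed $e$, the function $p=\langle v,e\rangle$ solves
\[
\partial_tp=\tfrac12\Tr[a\nabla^2p]-v\cdot\nabla p+\langle a\nabla W^M_t,e\rangle ,
\]
and $\theta=p(x)-p(y)$. Differentiating this last expression twice gives the key identity
\begin{equation}\label{eq:wave}
4\,\partial_{rr}\theta=\langle\nabla_m^2\theta\,e,e\rangle .
\end{equation}
Write $v(x)-v(y)=\theta e+q$ with $q\perp e$, and $\bar v:=\frac12[v(x)+v(y)]$. Differentiating $\theta$ in $r$ and in $e$ gives
\[
\tfrac12[\nabla p(x)+\nabla p(y)]=(\partial_r\theta)\,e+\frac{\nabla_e\theta-q}r .
\]
Consequently,
\[
v(x)\cdot\nabla p(x)-v(y)\cdot\nabla p(y)=\bar v\cdot\nabla_m\theta+\theta\,\partial_r\theta+\frac{\langle q,\nabla_e\theta-q\rangle}r .
\]
The last term is at most $|\nabla_e\theta|^2/(4r)$. Using \eqref{eq:approx}, we obtain for $r\le R$
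\begin{equation}\label{eq:theta}
\partial_t\theta\ge\tfrac12\Tr[a\nabla_m^2\theta]-\bar v\cdot\nabla_m\theta-\theta\,\partial_r\theta-\frac{|\nabla_e\theta|^2}{4r}+k^a_{W_t}(r,e).
\end{equation}

\emph{Step 3. Maximum principle.} By Step 1, there is $\Lambda$ such that $|\theta|\le\Lambda r$, $|\partial_r\theta|\le\Lambda$ and $|\bar v|\le\Lambda(1+|m|)$ for $t\le T'$ and $r\le R$. Fix $\lambda>\Tr a+5\Lambda$ and $\varepsilon>0$. On $[0,T')\times\R^d\times(0,R]\times\Sph$, consider
\[
Z:=e^{-\lambda t}(\theta-f)+\varepsilon\big(1+|m|^2+(T'-t)^{-1}\big).
\]
This function is lower semicontinuous. It is positive for $t=0$ and for $r=R$ by \eqref{eq:approx}. It is also positive for small $r$, for large $|m|$, and for $t$ close to $T'$.

Suppose that $\inf Z=-\nu<0$. The infimum is then attained at a point $(t_0,m_0,r_0,e_0)$ with $0<t_0<T'$ and $0<r_0<R$. Set
\[
P(t,m):=e^{\lambda t}\big[\nu+\varepsilon\big(1+|m|^2+(T'-t)^{-1}\big)\big].
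\]
Then $\theta+P\ge f$, with equality at this point, where all quantities below are evaluated.

Since $f$ does not depend on $m$, we have $\nabla_m\theta=-\nabla P$ and $H:=\nabla_m^2\theta+\nabla^2P\ge0$. Here $0\le\nabla^2P\le2P\,\mathrm{Id}$. By \eqref{eq:wave}, the number $\langle He_0,e_0\rangle$ is at least $4\partial_{rr}\theta$. It is also non-negative, so it is at least $4(\partial_{rr}\theta)^+$. The Cauchy--Schwarz inequality gives $a\ge\sigma_{e_0}^2\,e_0\otimes e_0$, and so
\[
\tfrac12\Tr[a\nabla^2_m\theta]\ge2\sigma_{e_0}^2(\partial_{rr}\theta)^+-P\Tr a .
\]
Moreover, $|\bar v\cdot\nabla P|\le4\Lambda P$ and $\partial_tP\ge\lambda P$.

The function $\zeta(t,r,e):=\theta(t,m_0,r,e)+P(t,m_0)$ touches $f$ from above at $(t_0,r_0,e_0)$. Inserting the previous bounds into \eqref{eq:theta} yields
\[
\partial_t\zeta\ge2\sigma_{e_0}^2(\partial_{rr}\zeta)^+-\zeta\,\partial_r\zeta-\frac{|\nabla_e\zeta|^2}{4r_0}+k^a_{W_{t_0}}(r_0,e_0)+(\lambda-\Tr a-5\Lambda)P .
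\]
This contradicts \eqref{eq:sub}. Hence $Z\ge0$. Letting $\varepsilon\downarrow0$, we obtain for $t<T'$ and $r\le R$
\begin{equation}\label{eq:lin}
\langle a\nabla u^M_t(\cdot+re)-a\nabla u^M_t,e\rangle\ge f_t(r,e).
\end{equation}

\emph{Step 4. Removing the approximations.} For fixed $(t,r,e)$, inequality \eqref{eq:lin} is preserved by limits in the sense of distributions.

Fix $t\in(0,T')$. As $M\to\infty$, the function $e^{-u_t^M}$ decreases to $\phi_t^\rho$, the expectation \eqref{eq:FK} restricted to paths that stay in $I_\rho$. In the interior of $I_\rho$, the function $\phi^\rho_t$ is bounded and locally bounded away from $0$. Since $R$ exceeds the diameter of $I_\rho$, the function $-\log\phi_t^\rho$ satisfies \eqref{eq:lin} there in the sense of distributions, for every $r$.

Removing the mollification changes $\log\phi_t^\rho$ by a uniformly small amount, so the same holds for the original data. Finally, as $\rho\to\infty$, the function $\phi_t^\rho$ increases to the locally bounded function $e^{-u_t}$. Thus $u_t$ satisfies \eqref{eq:lin} in the sense of distributions, and pointwise because it is $C^1$.
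\end{proof}

We turn to necessity, with $a=\mathrm{Id}$. The next lemma provides the extremal data. Its proof uses a one-sided variant of McShane's extension formula \cite{McS}.

\begin{lemma}[Contact]\label{lem:contact}
Let $f$ be a u.s.c.\ superadditive profile, and let $\zeta\in C^2$ touch it from above at $r_0$. Put $\ell:=\zeta'(r_0)$ and $x_0:=r_0e_1$. For $\gamma>\zeta''(r_0)^+$, define
\[
g^-(s):=\ell s-\gamma s^2,\qquad g^+(s):=f(r_0)+\ell(s-r_0)+\gamma(s-r_0)^2 .
\]
There is $u_0\in\C_f$ with $\nabla u_0(0)=0$ and $\nabla u_0(x_0)=f(r_0)e_1$, such that
\[
\partial_1u_0(x)\ge g^-(x_1)\ \text{ near }0,\qquad\partial_1u_0(x)\le g^+(x_1)\ \text{ near }x_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. One dimension.} Choose $0<\delta<r_0/3$ such that $f(r_0+s)\le f(r_0)+\ell s+\frac\gamma2s^2$ for $|s|\le3\delta$. Since $\gamma>0$, we have $\frac\gamma2(s-z)^2\le\gamma s^2+\gamma z^2$. Therefore
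\begin{equation}\label{eq:gpm}
g^-(z)+f(s-z)\le g^+(s)\qquad\text{for }|z|\le\delta,\ |s-r_0|\le2\delta .
\end{equation}
Take $\rho=r_0+1$. By Lemma~\ref{lem:elem}(i), there is $L_0\ge0$ with $f(r)\le L_0r$ for $r\le D$. The function $f_1(r):=\min(f(r),L_0r)$, extended by $f_1(0):=0$, is superadditive and equals $f$ on $(0,D]$. For $L>L_0$, define
\[
g(s):=\sup\big\{g^-(z)+f_1(r)-L|s-z-r|\ :\ |z|\le\delta,\ r\ge0\big\}.
\]
This function is finite and $L$-Lipschitz, and $g\ge g^-$ on $[-\delta,\delta]$. Superadditivity of $f_1$ gives
\begin{equation}\label{eq:ginc}
g(s+r)-g(s)\ge f_1(r)\qquad(s\in\R,\ r\ge0).
\end{equation}

We claim that $g\le g^+$ on $[r_0-\delta,r_0+\delta]$ when $L$ is large. Take $s$ in this interval and a competitor $(z,r)$, and set $s':=z+r$.
\begin{itemize}
\item If $|s'-r_0|\le2\delta$, then by \eqref{eq:gpm} the value of the competitor is at most $g^+(s')-L|s-s'|$. This is at most $g^+(s)$ once $L$ exceeds the Lipschitz constant of $g^+$ on $[r_0-2\delta,r_0+2\delta]$.
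\item Otherwise $|s-s'|\ge\delta$. Using $f_1(r)\le L_0r$, the value is at most $C-(L-L_0)\delta$ with $C$ independent of $L$. This is below $g^+(s)$ for large $L$.
\end{itemize}
The claim follows. Now $f(r_0)\ge g(r_0)\ge g(0)+f(r_0)\ge f(r_0)$, so $g(0)=0$ and $g(r_0)=f(r_0)$.

\medskip\emph{Step 2. Extension to $\R^d$.} Write $x=(x_1,x')$ and set
\[
\bar u(x):=\int_0^{x_1}g(s)\dd s+\frac L2|x'|^2 .
\]
Let $r=|x-y|\le D$ and, by symmetry, $s=x_1-y_1\in[0,r]$. The function $G(\tau):=\tau[g(y_1+\tau)-g(y_1)]$ satisfies $G'(\tau)\le2L\tau$ for almost every $\tau>0$. Hence, by \eqref{eq:ginc},
\[
r\,\Theta_{\bar u}(x,y)=G(s)+L(r^2-s^2)\ge G(r)\ge rf(r).
\]
Choose a smooth $u^*\in\C_f$, and set $u_0:=u^*+\chi(\bar u-u^*)+M\Psi$. For $x,y\in I_{\rho+2}$, we have $\Theta_{u_0}\ge\Theta_{\bar u}\ge f(|x-y|)$. For all other pairs, Lemma~\ref{lem:bar}(ii) gives $\Theta_{u_0}\ge\Theta_{u^*}\ge f(|x-y|)$ when $M$ is large. Thus $u_0\in\C_f$. The remaining properties hold because $u_0=\bar u$ on $I_\rho$.
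\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nec}]
After a rigid motion, we may assume that $y=0$ and $e=e_1$, so that the other point is $x_0=r_0e_1$. Take $\ell$, $\gamma$ and $u_0$ from Lemma~\ref{lem:contact}. For any $\xi\in\R^d$, the function $u_0+\langle\xi,\cdot\rangle$ belongs to $\C_f$. Let $u$ be a solution starting from it and staying in $\C_f$ for a positive time. Then $p:=\partial_1u$ solves
\[
\mathcal Pp:=\partial_tp-\tfrac12\Delta p-(\beta-\nabla u)\cdot\nabla p=F,\qquad F:=\partial_1\beta\cdot\nabla u+\partial_1W .
\]
The coefficients of $\mathcal P$ and the function $F$ are continuous up to $t=0$. Define
\[
c^+:=\gamma+[\beta_1(x_0)-\xi_1-f(r_0)]\,\ell+F(0,x_0),\qquad
c^-:=-\gamma+[\beta_1(0)-\xi_1]\,\ell+F(0,0).
\]
For $c>c^+$, consider
\[
\bar p(t,x):=\xi_1+g^+(x_1)+|x-x_0|^4+ct .
\]
At $(0,x_0)$ we have $\mathcal P\bar p-F=c-c^+>0$, so $\mathcal P\bar p>F$ nearby. At $t=0$, we have $p\le\bar p$ on a small closed ball centred at $x_0$, with strict inequality on its boundary. By continuity, the inequality on the boundary persists for a short time. The maximum principle then gives $p(t,x_0)\le\xi_1+f(r_0)+ct$ for small $t$.

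In the same way, for $c'<c^-$, comparison with $\xi_1+g^-(x_1)-|x|^4+c't$ gives $p(t,0)\ge\xi_1+c't$ for small $t$. But $p(t,x_0)-p(t,0)\ge f(r_0)$, because $u_t\in\C_f$. Hence $c^+\ge c^-$, that is,
\begin{multline*}
f(r_0)\ell-2\gamma\le\Theta_W(x_0,0)+\ell\,[\beta_1(x_0)-\beta_1(0)]+f(r_0)\,\partial_1\beta_1(x_0)\\
+\langle\partial_1\beta(x_0)-\partial_1\beta(0),\xi\rangle .
\end{multline*}
Since $\xi$ is arbitrary, $\partial_1\beta(x_0)=\partial_1\beta(0)$. Letting $\gamma\downarrow\zeta''(r_0)^+$ gives \eqref{eq:nec}.
\end{proof}

\appendix
\section{Comparison with the viscous Burgers criterion}\label{app}

Let $k_W(r)=\delta r-2|\sin(r/2)|$ with $0\le\delta\le1$, and let $f\in C^2$ satisfy \eqref{eq:old}. Uniformly in $r$ and $\delta$, we have $K(r)=\frac\delta2r^2-\frac4\pi r+O(1)$.

By \eqref{eq:old}, the function $E:=2f'-\frac12f^2+K$ is non-decreasing. The inequality $f'\ge1+f^2/4$ cannot hold throughout an interval of length $2\pi$, since $\arctan(f/2)$ would increase by at least $\pi$. Therefore, for every $r_1>0$,
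\[
E(r_1)\le2+\max_{[r_1,r_1+2\pi]}K .
\]
If $\delta=0$, the right side tends to $-\infty$ as $r_1\to\infty$, which contradicts the monotonicity of $E$. So \eqref{eq:old} has no solution.

If $\delta>0$ is small, take $r_1=4/(\pi\delta)$. Then $E\le-8/(\pi^2\delta)+O(1)$ on $(0,2\pi]$. On this interval,
\[
f'\le\tfrac14(f^2-\omega^2),\qquad\omega^2=\frac{16}{\pi^2\delta}-O(1).
\]
Since $\limsup_{r\downarrow0}f(r)\le0$, comparison of ordinary differential equations gives
\[
f(r)\le-\omega\tanh(\omega r/4)\qquad(0<r\le2\pi).
\]
In particular $f(1)\le-c\,\delta^{-1/2}$. The right side of the last display is continuous and superadditive on $(0,\infty)$, so $\hat f$ obeys the same bound on $(0,2\pi)$.

\end{document}
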